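\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\MBO}{MBO}
\newcommand{\Err}{\mathrm{Err}}

\title{Sharp pinning thresholds for threshold dynamics on finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van Gennip, Guillen, Osting, and Bertozzi proved that the
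Merriman--Bence--Osher (MBO) scheme on a graph is pinned when its time step
$\tau$ is small compared with the inverse of the graph curvature or of the
spectral radius of the Laplacian. We find the optimal constant in their theorem.
We then prove a local two-sided estimate for one MBO iteration on an arbitrary
finite graph. It gives a pinning bound that can be larger by an unbounded factor,
and a matching guarantee that a node changes phase.

On random geometric graphs with $n$ nodes and connection radius $\e$ on a closed
$m$-manifold, with $n\e^{m+2}\gg\log n$, this determines the pinning threshold of
a smooth set up to an additive $o(1)$. It is
$\log\frac1\e-\frac12\log\log\frac1\e$ plus an explicit constant that depends on
the maximal mean curvature. For $\log\frac1\e\le\tau\ll\e^{-2}$ the scheme
converges to weighted mean curvature flow, a range of time steps larger than the
one conjectured by Laux and Lelmi. In the critical window the limit is a mean
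curvature flow with dry friction.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Merriman--Bence--Osher (MBO) scheme \cite{MBO} moves a set by diffusing its
characteristic function for a time $\tau$ and thresholding the result at
$\frac12$. In the continuum it converges to mean curvature flow as $\tau\to0$
\cite{Evans,BG}. On a finite graph, where the scheme is used for clustering and
classification \cite{MKB}, a small time step leaves every set unchanged. This is
called pinning, or freezing. The subject of this paper is the time step at which
pinning ends, and the motion that starts there.

\medskip\noindent\textbf{Pinning, curvature, and large data limits.}
The basic result is due to van Gennip, Guillen, Osting, and Bertozzi
\cite[Theorem 4.2]{vGGOB}. In the notation of Section~\ref{sec:setup}, a node set
$S$ is pinned if
\begin{equation}\label{eq:old}
\tau<\tau_\rho:=\rho^{-1}\log\Big(1+\tfrac12 d_-^{r/2}(\mathrm{vol}\,S)^{-1/2}\Big)
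\qquad\text{or}\qquad
\tau\le\tau_\kappa:=\frac1{2\|\kappa_S\|_\infty}.
\end{equation}
Bounds of this type have since been proved for variants of the scheme, for
example in \cite{BBTB}. In the other direction, \cite[Theorem 4.8]{vGGOB} gives a
local condition for a node to change phase. Van Gennip \cite{vG} later showed
that no graph satisfies that condition, and found substitutes on star graphs and
regular trees.

More is known for graphs that approximate a continuum. Let $\e$ be the length
scale of the edges and $h\sim\e^2\tau$ the time step in continuum units. On the
square lattice, Misiats and Yip \cite{MY} found three regimes: pinning for
$h\ll\e$, an anisotropic motion for $h\sim\e$, and mean curvature flow for
$h\gg\e$. On random geometric graphs with $n$ nodes on an $m$-manifold, Laux and
Lelmi \cite{LL} proved convergence to weighted mean curvature flow. Their theorem
assumes that $h$ exceeds a negative power of $\log n$ and that the eigenvalues of
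the limit operator are uniformly separated. Its hypotheses imply
$h\gtrsim\e^{3/2}$, and its probability estimate needs $n\e^{m+4}\to\infty$. They
conjectured that convergence holds whenever $h\gg\e$. On these graphs
\eqref{eq:old} gives pinning only for $h\lesssim\e^2$, so a wide range of time
steps was left undecided. Laux and Ullrich \cite{LU} proved convergence of a
related median filter on random points in the flat torus; that scheme uses a
prescribed local kernel instead of the graph heat semigroup.

\medskip\noindent\textbf{New results.}
On every graph, both conditions in \eqref{eq:old} can be replaced by the weaker
condition $\tau<\log2/\|\kappa_S\|_\infty$, and $\log 2$ is optimal
(Theorem~\ref{thm:log2}). This is elementary, but it shows that a larger gain
needs more information than $\|\kappa_S\|_\infty$.

We therefore write $S=\{z\ge0\}$ and compare the increments of $z$ at each node
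with a fixed symmetric distribution. Theorem~\ref{thm:local} computes one
diffusion step in these terms, with an error controlled by the discrepancy
$\alpha$ between the two. It holds on arbitrary finite graphs. It gives a local
guarantee that a node changes phase, and it shows that $S$ is pinned for
$\tau\le\log\frac1\alpha-\frac12\log\log\frac1\alpha-C$ (Theorem~\ref{thm:log}).
This bound is optimal up to the value of $C$.

On random geometric graphs with $n\e^{m+2}\gg\log n$ the two sides of the
estimate meet. A smooth set whose weighted mean curvature $H$ has maximal modulus
$H_*>0$ stops being pinned at
\begin{equation}\label{eq:intro}
\tau=\log\frac1\e-\frac12\log\log\frac1\e+\log\frac{\sqrt{2\pi}}{\sigma H_*}+o(1),
\end{equation}
where $\sigma^2$ is a second moment of the weight kernel
(Theorem~\ref{thm:threshold}). For the same set, \eqref{eq:old} reaches only
$\tau=1+o(1)$. The reason for the logarithm is that the heat kernel leaves a mass
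$e^{-\tau}$ at its starting node, while curvature shifts a mass of order
$\e\sqrt\tau$ across the interface.

Theorem~\ref{thm:flow} identifies the dynamics. If $h\to0$ and
$e^{-\tau}\sqrt{\pi/h}\to\Lambda$, the scheme converges to the flow with inward
normal velocity $\sgn(H)(|H|-\Lambda)_+$. In particular it converges to weighted
mean curvature flow whenever $\log\frac1\e\le\tau\ll\e^{-2}$. This proves the
conjecture of \cite{LL} under the condition $n\e^{m+2}\gg\log n$, which is weaker
than the one needed there, and shows that $h\sim\e$ is not critical on these
graphs. For sparser graphs we prove only a pinning bound. We do not treat the
spectrally truncated scheme that is also studied in \cite{LL}.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:setup} fixes notation and describes the diffusion of a flat
interface. Section~\ref{sec:general} contains the results for arbitrary graphs.
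Section~\ref{sec:rgg} proves \eqref{eq:intro}, and Section~\ref{sec:flow} proves
convergence of the dynamics. Examples are given in Section~\ref{sec:examples} and
open questions in Section~\ref{sec:questions}. Appendix~\ref{sec:continuum}
proves a comparison principle for the limit equation.

\section{Setup}\label{sec:setup}

We use the framework of \cite{vGGOB}. Let $G=(V,E)$ be a finite graph with
symmetric weights $\omega_{ij}\ge0$, with $\omega_{ii}=0$, and with degrees
$d_i=\sum_j\omega_{ij}>0$. Fix $r\in[0,1]$ and put
\[
a_{ij}:=d_i^{-r}\omega_{ij},\qquad (\Delta u)_i:=\sum_{j\in V}a_{ij}(u_i-u_j).
\]
The operator $\Delta$ is self-adjoint and positive semidefinite for the inner
product $\sum_i d_i^ru_iv_i$. Its spectral radius is $\rho$. We write
$d_-=\min_id_i$ and $\mathrm{vol}\,S=\sum_{i\in S}d_i^r$. The graph curvature of
$S\subset V$ is $\kappa_S:=\Delta\chi_S$, which is $\kappa_S^{1,r}$ in
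\cite{vGGOB}. One MBO iteration maps $S$ to
\[
\MBO_\tau(S):=\{i\in V:(e^{-\tau\Delta}\chi_S)_i\ge\tfrac12\}.
\]
We call $S$ \emph{pinned} if $\MBO_\tau(S)=S$. The \emph{phase} of a node is the
one of the sets $S$, $S^c$ that contains it.

Let $X_t$ be the random walk that jumps from $i$ to $j$ at rate $a_{ij}$, so that
$(e^{-t\Delta}u)_i=\EE_i\,u(X_t)$. For $i\in U\subset V$ let
\[
Q_i(U,\tau):=\PP_i(X_t\notin U\text{ for some }t\le\tau),
\]
and let $\theta$ be the minimum of $\tau$ and the exit time from $U$. If $v(t,j)$
is Lipschitz in $t\in[0,\tau]$, Dynkin's formula reads
\begin{equation}\label{eq:dynkin}
v(\tau,i)=\EE_i\,v(\tau-\theta,X_\theta)
+\EE_i\int_0^\theta(\partial_tv+\Delta v)(\tau-t,X_t)\,dt .
\end{equation}

\subsection{Diffusion of a flat interface}

Fix a probability measure $\mu$ on $[-1,1]$ whose density is bounded, even, and
nonincreasing on $[0,1]$. Let $\sigma^2$ be its variance. Until the end of
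Section~\ref{sec:general}, positive constants $c,C$ depend only on $\mu$.

Let $\Phi_k$ be the distribution function of the $k$-fold convolution of $\mu$,
with $\Phi_0=\chi_{[0,\infty)}$. The functions $\Phi_k$, $k\ge1$, have a common
Lipschitz constant. By symmetry,
\begin{equation}\label{eq:conv}
\int\Phi_k(y+\xi)\,d\mu(\xi)=\Phi_{k+1}(y)\qquad(k\ge0).
\end{equation}
With $P_k(t):=e^{-t}t^k/k!$ define
\[
\Psi_t(y):=\sum_{k\ge1}P_k(t)\big(\Phi_k(y)-\tfrac12\big),\qquad
\Gamma_t(y):=\sum_{k\ge3}P_k(t)\Phi_k(y).
\]
The function $\Psi_t$ is odd and nondecreasing.

\begin{lemma}\label{lem:profile}
\begin{enumerate}
\item[(a)] $\Gamma_t\in C^2(\R)$, with $|\Gamma_t'|\le C(1+t)^{-1/2}$ and
$|\Gamma_t''|\le C(1+t)^{-1}$.
\item[(b)] If $t\to\infty$ and $y/\sqrt t\to0$, then
$\Psi_t(y)=(1+o(1))\,y/(\sigma\sqrt{2\pi t})$.
\item[(c)] $\Psi_t(y)\ge c\min(y/\sqrt t,1)$ for all $y\ge0$ and $t\ge C$.
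\end{enumerate}
\end{lemma}

\begin{proof}
The characteristic function satisfies
$\hat\mu(\xi)=1-\frac12\sigma^2\xi^2+O(\xi^4)$ and $|\hat\mu(\xi)|<1$ for
$\xi\ne0$. Also $|\hat\mu(\xi)|\le C/|\xi|$, because the density has bounded
variation. Hence $|\hat\mu(\xi)|\le(1+c\xi^2)^{-1/2}$ on $\R$, and Bernoulli's
inequality gives $|\hat\mu(\xi)|^k\le(1+ck\xi^2/3)^{-3/2}$ for $k\ge3$. By
Fourier inversion and dominated convergence,
\[
|\Phi_k'|\le Ck^{-1/2},\quad|\Phi_k''|\le Ck^{-1}\quad(k\ge3),\qquad
\lim_{k\to\infty}\sqrt k\,\Phi_k'(0)=\frac1{\sigma\sqrt{2\pi}}.
\]
If $N$ is Poisson with mean $t$, then $\EE(1+N)^{-1}=(1-e^{-t})/t\le2/(1+t)$.
With the Cauchy--Schwarz inequality this gives (a).

The random variables $\sqrt t\,\Phi_N'(0)\chi_{\{N\ge3\}}$ are bounded in $L^2$
and converge in probability to $1/(\sigma\sqrt{2\pi})$ as $t\to\infty$. So their
means $\sqrt t\,\Gamma_t'(0)$ have the same limit. Now (b) follows from
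\[
\Psi_t(y)=y\,\Gamma_t'(0)+O(y^2/t)+O\big((P_1(t)+P_2(t))|y|\big).
\]
By (b), the bound (c) holds when $y/\sqrt t$ is below a small constant.
Monotonicity extends it to all $y\ge0$.
\end{proof}

\begin{lemma}\label{lem:BV}
Let $\mu'$ be a finite measure on $[-2,2]$ with $|\mu'(I)-\mu(I)|\le\alpha$ for
every interval $I$. If $f$ has finite total variation $\Var f$ on $[-2,2]$, then
\[
\Big|\int(f-f(0))\,d(\mu'-\mu)\Big|\le\alpha\Var f.
\]
\end{lemma}

\begin{proof}
By the Jordan decomposition we may assume that $f$ is nondecreasing and $f(0)=0$.
Then $f=\int_0^{f(2)}\chi_{\{f>a\}}\,da-\int_{f(-2)}^0\chi_{\{f<a\}}\,da$, and
all of these level sets are intervals.
\end{proof}

\section{Threshold dynamics on arbitrary graphs}\label{sec:general}

\subsection{The optimal bound in terms of graph curvature}

\begin{theorem}\label{thm:log2}
Let $K:=\|\kappa_S\|_\infty>0$. Then $K\le\rho$, and $S$ is pinned for every
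$\tau<K^{-1}\log2$.
\end{theorem}

\begin{proof}
We have $|(\kappa_S)_i|\le d_i^{1-r}$, which is the Rayleigh quotient of
$\chi_{\{i\}}$. Thus $K\le\rho$. Since $\Delta\chi_S\le0$ on $S^c$, we have
$\Delta\chi_S\le K\chi_S$ on $V$. Therefore
\[
\frac d{dt}\big(e^{-Kt}e^{-(\tau-t)\Delta}\chi_S\big)
=e^{-Kt}e^{-(\tau-t)\Delta}(\Delta\chi_S-K\chi_S)\le0,
\]
and $e^{-\tau\Delta}\chi_S\ge e^{-K\tau}\chi_S$. The same holds for $S^c$. If
$e^{-K\tau}>\frac12$, no node changes phase.
\end{proof}

Since $\tau_\kappa=\frac12K^{-1}$ and
$\tau_\rho\le\rho^{-1}\log\frac32\le K^{-1}\log\frac32$, this improves both parts
of \eqref{eq:old}. Section~\ref{sec:complete} shows that $\log2$ cannot be
increased.

\subsection{A local two-sided estimate for one iteration}

\begin{definition}
A \emph{height function} for $S\subset V$ is a function $z\colon V\to\R$ with
$S=\{z\ge0\}$. Its increment measure at a node $i$ is
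\[
\mu_i(I):=\sum_{j:\ z_j-z_i\in I}a_{ij}.
\]
We say that $z$ is \emph{$\alpha$-balanced} at $i$ if $\mu_i$ is supported in
$[-2,2]$ and $|\mu_i(I)-\mu(I)|\le\alpha$ for every interval $I$.
\end{definition}

The model is a rescaled signed distance function, for which $\Delta z$ plays the
role of the mean curvature. The definition forces the total jump rate at $i$ to
be close to $1$. For $r=1$ this is automatic, and for $r<1$ any other common rate
can be normalized to $1$ by rescaling the weights. Because $\mu$ has mean zero,
Lemma~\ref{lem:BV} shows that at an $\alpha$-balanced node
\begin{equation}\label{eq:mean}
\int\xi\,d(\mu_i-\mu)(\xi)=-(\Delta z)_i,\qquad|(\Delta z)_i|\le4\alpha .
\end{equation}

\begin{theorem}\label{thm:local}
Let $z$ be a height function for $S$, and let $U\subset V$ and $b\in\R$. Suppose
that at every $j\in U$ the function $z$ is $\alpha$-balanced and
$|(\Delta z)_j-b|\le\beta$. Then for all $i\in U$ and $\tau>0$,
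\begin{equation}\label{eq:local}
\Big|(e^{-\tau\Delta}\chi_S)_i-\tfrac12-e^{-\tau}\big((\chi_S)_i-\tfrac12\big)
-\Psi_\tau(z_i-\tau b)\Big|\le\Err,
\end{equation}
where
\[
\Err:=C\big(\beta\sqrt\tau+\alpha\log(1+\tau)\big)+Q_i(U,\tau).
\]
In particular, a node $i\in S\cap U$ changes phase in one iteration if
$\Psi_\tau(\tau b-z_i)>\frac12e^{-\tau}+\Err$, and keeps its phase if
$\Psi_\tau(\tau b-z_i)<\frac12e^{-\tau}-\Err$. For $i\in U\setminus S$ the same
holds with $\Psi_\tau(z_i-\tau b)$ on the left.
\end{theorem}

By \eqref{eq:mean}, the choice $b=0$, $\beta=4\alpha$ is always allowed. It gives
\begin{equation}\label{eq:crude}
\Err\le C\alpha\sqrt\tau+Q_i(U,\tau).
\end{equation}
The proof is a continuous time version of Lindeberg's replacement method for the
central limit theorem. We compare the walk with a compound Poisson process rather
than with a Gaussian, so that the atom $e^{-\tau}$ is kept.

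\begin{proof}[Proof of Theorem~\ref{thm:local}]
Define
\[
w(t,j):=e^{-t}\Phi_0(z_j)+\sum_{k\ge1}P_k(t)\,\Phi_k(z_j-tb).
\]
Then $w$ is locally Lipschitz in $t$, $0\le w\le1$, and $w(0,\cdot)=\chi_S$. The
left side of \eqref{eq:local} equals $|(e^{-\tau\Delta}\chi_S)_i-w(\tau,i)|$.

Fix $j\in U$ and write $y=z_j-tb$. Since $P_k'=P_{k-1}-P_k$, for almost every $t$
\[
\partial_tw(t,j)=-e^{-t}\Phi_0(z_j)+\sum_{k\ge1}(P_{k-1}-P_k)\Phi_k(y)
-b\,\Gamma_t'(y)+O\big(|b|(P_1+P_2)\big).
\]
Put $D[f](x):=\int(f(x+\xi)-f(x))\,d(\mu_j-\mu)(\xi)$. Splitting
$\mu_j=\mu+(\mu_j-\mu)$ and using \eqref{eq:conv}, we find
\begin{align*}
-\Delta w(t,j)={}&e^{-t}\big(\Phi_1(z_j)-\Phi_0(z_j)\big)
+\sum_{k\ge1}P_k\big(\Phi_{k+1}(y)-\Phi_k(y)\big)\\
&+P_0D[\Phi_0](z_j)+P_1D[\Phi_1](y)+P_2D[\Phi_2](y)+D[\Gamma_t](y).
\end{align*}
Lemma~\ref{lem:BV} gives $|D[\Phi_k]|\le\alpha$. The function
$\xi\mapsto\Gamma_t(y+\xi)-\xi\,\Gamma_t'(y)$ has variation at most
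$4\|\Gamma_t''\|_\infty$ on $[-2,2]$. So Lemmas~\ref{lem:BV}
and~\ref{lem:profile}(a), together with \eqref{eq:mean}, give
\[
D[\Gamma_t](y)=-(\Delta z)_j\,\Gamma_t'(y)+O\big(\alpha(1+t)^{-1}\big).
\]
We subtract the expression for $-\Delta w$ from that for $\partial_tw$. The two
series cancel except for the term $e^{-t}\Phi_1(y)$, and so
\[
(\partial_tw+\Delta w)(t,j)=\big((\Delta z)_j-b\big)\Gamma_t'(y)
+e^{-t}\big(\Phi_1(y)-\Phi_1(z_j)\big)
+O\Big(\frac\alpha{1+t}+|b|e^{-t/2}\Big).
\]
The middle term is $O(|b|te^{-t})$, and $|b|\le4\alpha+\beta$ by \eqref{eq:mean}.
Hence, for almost every $t$,
\[
|\partial_tw+\Delta w|\le C\big(\beta(1+t)^{-1/2}+\alpha(1+t)^{-1}\big)
\quad\text{on }U.
\]
Apply \eqref{eq:dynkin} to $v=w-e^{-t\Delta}\chi_S$. Since $|v|\le1$ and
$v(0,\cdot)=0$, the first term is at most $Q_i(U,\tau)$ in modulus. The second is
at most $C(\beta\sqrt\tau+\alpha\log(1+\tau))$. This proves \eqref{eq:local}. The
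remaining statements follow because $\Psi_\tau$ is odd.
\end{proof}

\subsection{Pinning for logarithmically long time steps}

\begin{theorem}\label{thm:log}
There are $\alpha_0,C_0>0$, depending only on $\mu$, with the following property.
Let $0<\alpha\le\alpha_0$. Suppose that $S$ has a height function $z$ that
satisfies $|z_i-z_j|\le2$ on every edge and is $\alpha$-balanced at every node
with $|z_i|\le\alpha^{-1/2}$. Then $S$ is pinned for every
\[
\tau\le\log\frac1\alpha-\frac12\log\log\frac1\alpha-C_0 .
\]
\end{theorem}

\begin{proof}
Let $R=\alpha^{-1/2}$ and $U=\{|z|\le R\}$. The total jump rate at a node of $U$
is at most $1+\alpha\le2$. So the number $J$ of jumps made from nodes of $U$ up
to time $\tau$ is stochastically dominated by a Poisson variable with mean
$2\tau$. Since $\tau\le\log\frac1\alpha$, for small $\alpha_0$
\[
\PP_i(J\ge R/5)\le e^{2(e-1)\tau-R/5}\le\alpha^{-4}e^{-R/5}\le\alpha<\tfrac12 .
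\]
A jump changes $z$ by at most $2$. If $|z_i|>R/2$, the walk therefore needs
$J\ge\lfloor R/4\rfloor\ge R/5$ to reach the other phase, and $i$ keeps its
phase.

If $|z_i|\le R/2$, the walk needs $J\ge R/5$ to leave $U$, so
$Q_i(U,\tau)\le\alpha$. By \eqref{eq:crude}, estimate \eqref{eq:local} holds with
$b=0$ and $\Err\le C_1\alpha\sqrt{\log(1/\alpha)}$. On the other hand,
$e^{-\tau}\ge e^{C_0}\alpha\sqrt{\log(1/\alpha)}$. Choose $e^{C_0}>2C_1$, so that
$\Err<\frac12e^{-\tau}$. Since $\Psi_\tau(z_i)\ge0$ on $S$ and
$\Psi_\tau(z_i)\le0$ on $S^c$, the node $i$ keeps its phase.
\end{proof}

\section{The pinning threshold on random geometric graphs}\label{sec:rgg}

Let $M$ be a compact connected smooth submanifold of a Euclidean space, without
boundary and of dimension $m\ge2$. We write $\dist$ for its geodesic distance and
$B(x,R)$ for open geodesic balls. The symbols $\nabla$ and $\dvg$ refer to $M$,
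while $\Delta$ is always the graph Laplacian. Let $x_1,x_2,\dots$ be independent
samples from a smooth positive density $p$ on $M$. Let
$\eta\colon[0,\infty)\to[0,\infty)$ be nonincreasing, zero on $(1,\infty)$, and
normalized so that $d\nu:=\eta(|\xi|)\,d\xi$ is a probability measure on $\R^m$.
Given $\e=\e_n\to0$, we consider the graph with
\[
V_n=\{x_1,\dots,x_n\},\qquad\omega_{ij}=\eta(|x_i-x_j|/\e)\quad(i\ne j),\qquad r=1 .
\]
We identify the node $i$ with the point $x_i$. From now on $\mu$ is the law of
one coordinate under $\nu$; it satisfies the assumptions of
Section~\ref{sec:setup}. Constants may depend on $M$, $p$, and $\eta$. Put
\[
\delta:=\Big(\frac{\log n}{n\e^m}\Big)^{1/2},\qquad
h:=\tfrac12\sigma^2\e^2\tau,\qquad
\Lambda_n(\tau):=e^{-\tau}\sqrt{\frac\pi h},\qquad
Ls:=p^{-2}\dvg(p^2\nabla s).
\]
We always assume $\delta\to0$. Most results need the stronger condition
\begin{equation}\label{eq:D}\tag{D}
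\delta=o(\e),\qquad\text{that is,}\qquad n\e^{m+2}/\log n\to\infty,
\end{equation}
which is the usual condition for pointwise consistency of the graph Laplacian
\cite{HAL}.

\subsection{Distance functions are balanced}

For small $\e$, neighbors satisfy $\dist(x_i,x_j)\le2\e$. Let
$\xi_{ij}:=\e^{-1}\exp_{x_i}^{-1}(x_j)$, and let $\nu_i$ be the probability
measure on $T_{x_i}M$ that gives mass $a_{ij}$ to $\xi_{ij}$. The next lemma is a
concentration estimate of a standard kind (compare \cite{HAL}). It is the only
place where the randomness of the graph is used.

\begin{lemma}\label{lem:random}
Almost surely, $\max_{x\in M}\dist(x,V_n)=o(\e)$, and for all large $n$ every
node $i$ has $d_i>0$ and satisfies
\begin{align}
\big|\nu_i(\{\xi:e\cdot\xi\in I\})-\mu(I)\big|&\le C(\e+\delta)
\quad\text{for all unit vectors $e$ and intervals $I$},\label{eq:slabs}\\
\Big|\int\xi\,d\nu_i-\e\sigma^2\nabla\log p(x_i)\Big|&\le C(\e^2+\delta).\label{eq:drift}
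\end{align}
\end{lemma}

\begin{proof}
For fixed $a>0$, cover $M$ by $O(\e^{-m})=O(n)$ balls of radius $a\e$. Each
misses $V_n$ with probability at most $\exp(-c_an\e^m)$, which decays faster than
any power of $n$. The Borel--Cantelli lemma gives the first claim.

Identify each $T_xM$ with $\R^m$ by a measurable orthonormal frame. For
$|\xi|\le2$ we have $(1-C\e^2)|\xi|\le\e^{-1}|\exp_x(\e\xi)-x|\le|\xi|$. So
$\eta(\e^{-1}|\exp_x(\e\xi)-x|)$ lies between $\eta(|\xi|)$ and
$\eta((1-C\e^2)|\xi|)$, whose integrals differ by $O(\e^2)$. The Jacobian of
$\exp_x$ at $\e\xi$ is $1+O(\e^2)$. Hence, for measurable $g$ with $|g|\le2$ and
for $j\ne i$,
\[
\e^{-m}\,\EE\big[\omega_{ij}\,g(\xi_{ij})\,\big|\,x_i\big]
=p(x_i)\int g(\xi)\big(1+\e\nabla\log p(x_i)\cdot\xi\big)\,d\nu+O(\e^2).
\]
Given $x_i$, the variables $\omega_{ij}g(\xi_{ij})$, $j\neq i$, are independent
and bounded, with variance $O(\e^m)$. By Bernstein's inequality, for $A\ge1$
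their sum differs from its mean by more than $A\delta n\e^m$ with probability at
most $2n^{-cA}$.

We use this for the following functions on $\{|\xi|\le2\}$: the constant $1$, the
coordinates, and the indicators of $\{e\cdot\xi\le a\}$, where $e$ runs over a
$\frac1n$-net of the unit sphere and $a\in\frac1n\mathbb Z\cap[-3,3]$. There are
$O(n^m)$ such functions. Take $A$ large, and apply a union bound and the
Borel--Cantelli lemma. The case $g=1$ gives
$d_i=(n-1)\e^m(p(x_i)+O(\e^2+\delta))>0$. Dividing by $d_i$, we get for all large
$n$, all $i$, and all these $g$,
\[
\int g\,d\nu_i=\int g(\xi)\big(1+\e\nabla\log p(x_i)\cdot\xi\big)\,d\nu
+O(\e^2+\delta).
\]
This contains \eqref{eq:drift}. Any open or closed half-space whose boundary
meets $\{|\xi|\le2\}$ lies, within this ball, between two half-spaces of our
family whose $\nu$-measures differ from its own by $O(1/n)=O(\delta)$. Taking
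differences of half-spaces gives \eqref{eq:slabs}.
\end{proof}

We work on the event of Lemma~\ref{lem:random} and take $n$ large. Everything
that follows is deterministic. In particular, the exceptional null set does not
depend on the initial data or on the time steps.

\begin{lemma}\label{lem:distance}
Let $s\colon M\to\R$ be smooth near the closure of $B(x_i,2\e)$, with
$|\nabla s|=1$ and $|\nabla^2s|\le A$ there, where $A\ge1$. Then $z=s/\e$ is
$C(A\e+\delta)$-balanced at $i$. If also $|\nabla^3s|\le A$ there, then
\[
(\Delta z)_i=-\tfrac12\sigma^2\e\,Ls(x_i)+O\big(A(\e^2+\delta)\big).
\]
\end{lemma}

\begin{proof}
For a neighbor $j$ we have $|z_j-z_i|\le|\xi_{ij}|\le2$ and
$z_j-z_i=\nabla s(x_i)\cdot\xi_{ij}+O(A\e)$. Moving the endpoints of an interval
by $O(A\e)$ changes its $\mu$-measure by $O(A\e)$. So the first claim follows
from \eqref{eq:slabs}. For the second, expand one order further:
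\[
-(\Delta z)_i=\nabla s(x_i)\cdot\int\xi\,d\nu_i
+\frac\e2\int\nabla^2s(x_i)(\xi,\xi)\,d\nu_i+O(A\e^2).
\]
By \eqref{eq:slabs} and Lemma~\ref{lem:BV},
$\int(e\cdot\xi)^2d\nu_i=\sigma^2+O(\e+\delta)$ for every unit vector $e$. Apply
this to an eigenbasis of $\nabla^2s(x_i)$, and use \eqref{eq:drift} and
$Ls=\operatorname{tr}\nabla^2s+2\nabla\log p\cdot\nabla s$.
\end{proof}

\begin{lemma}\label{lem:exit}
Assume \eqref{eq:D}. Then $Q_i(V_n\cap B(x_i,R),\tau)\le Ch/R^2$ for all nodes
$i$ and all $R,\tau>0$.
\end{lemma}

\begin{proof}
Let $v(x)=|x-x_i|^2$. Taylor's formula and \eqref{eq:drift} give
$|\Delta v|\le C\e^2$ on $V_n$. So $\EE_i\,v(X_\theta)\le Ch$ by
\eqref{eq:dynkin}. Outside $B(x_i,R)$ we have $v\ge cR^2$, and Markov's
inequality applies.
\end{proof}

\subsection{One iteration near a smooth interface}

\begin{prop}\label{prop:step}
Assume \eqref{eq:D}. Along a sequence of values of $n$, let $\tau=\tau_n\to\infty$
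with $h\to0$, and let $y_n\in V_n$ converge to $x_*$. Let $s_n$ be smooth
functions on a fixed ball $B_*$ centered at $x_*$, with $|\nabla s_n|=1$, with
uniformly bounded second and third derivatives, and with $s_n(y_n)=O(h)$. Let
$S_n\subset V_n$ agree with $V_n\cap\{s_n\ge0\}$ in $B_*$. Then
\[
\sqrt{4\pi h}\,\Big((e^{-\tau\Delta}\chi_{S_n})(y_n)-\tfrac12\Big)
=s_n(y_n)+h\,Ls_n(y_n)\pm h\,\Lambda_n(\tau)+o(h),
\]
with the sign $+$ if $y_n\in S_n$ and $-$ otherwise.
\end{prop}

\begin{proof}
Take $z=s_n/\e$ in $B_*$ and $z=2\chi_{S_n}-1$ elsewhere. Let
$U=V_n\cap B(y_n,h^{1/8})$. By Lemma~\ref{lem:distance},
Theorem~\ref{thm:local} applies with
\[
\alpha=O(\e),\qquad b=-\tfrac12\sigma^2\e\,Ls_n(y_n),\qquad
\beta=O(\e h^{1/8}+\e^2+\delta)=o(\e).
\]
Lemma~\ref{lem:exit} and $\tau\to\infty$ give
\[
\Err=o(\e\sqrt\tau)+O(\e\log(1+\tau))+O(h^{3/4})=o(\sqrt h).
\]
The argument of $\Psi_\tau$ in \eqref{eq:local} is
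$\e^{-1}(s_n(y_n)+hLs_n(y_n))=O(h/\e)=o(\sqrt\tau)$, so
Lemma~\ref{lem:profile}(b) applies. It remains to note that
$\e\sigma\sqrt{2\pi\tau}=\sqrt{4\pi h}$ and
$\frac12e^{-\tau}\sqrt{4\pi h}=h\Lambda_n(\tau)$.
\end{proof}

\subsection{The critical time step}

A \emph{smooth set} is a compact $m$-dimensional submanifold $\Omega\subset M$
with nonempty smooth boundary. Let $s$ be the signed distance to
$\partial\Omega$, with $\Omega=\{s\ge0\}$. The weighted mean curvature of
$\partial\Omega$ is $H:=-Ls|_{\partial\Omega}$; it is positive for small balls.
Put $H_*:=\max_{\partial\Omega}|H|$.

\begin{theorem}\label{thm:threshold}
Almost surely, the following statements hold for every smooth set $\Omega$, with
$S_n=\Omega\cap V_n$.
\begin{enumerate}
\item[(a)] There is a constant $C_\Omega$ such that, for large $n$, the set $S_n$
is pinned for every
\[
\tau\le\log\frac1{\e+\delta}-\frac12\log\log\frac1{\e+\delta}-C_\Omega .
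\]
\item[(b)] Assume \eqref{eq:D} and let $\Lambda>H_*$. For large $n$, the set
$S_n$ is pinned for every $\tau$ with $\Lambda_n(\tau)\ge\Lambda$.
\item[(c)] Assume \eqref{eq:D} and let $0<\Lambda<H_*$. There is a $c>0$ such
that, for large $n$, the set $S_n$ is not pinned for any $\tau\le c\e^{-2}$ with
$\Lambda_n(\tau)\le\Lambda$.
\end{enumerate}
In particular, assume \eqref{eq:D} and $H_*>0$, and let
\[
\tau_n^*:=\log\frac1\e-\frac12\log\log\frac1\e+\log\frac{\sqrt{2\pi}}{\sigma H_*}.
\]
For each $\gamma>0$ there is a $c>0$ such that, for large $n$, the set $S_n$ is
pinned for all $\tau\le\tau_n^*-\gamma$ and for no
$\tau\in[\tau_n^*+\gamma,\,c\e^{-2}]$.
\end{theorem}

\begin{proof}
The function $s$ is $1$-Lipschitz on $M$ and smooth near $\partial\Omega$. Let
$z=s/\e$.

(a) By Lemma~\ref{lem:distance}, $z$ is $\alpha$-balanced at all nodes in a fixed
neighborhood of $\partial\Omega$, with $\alpha=C(\e+\delta)$ and $C\ge1$
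depending on $\Omega$. Nodes with $|z|\le\alpha^{-1/2}$ have $|s|\le\sqrt\e$ and
so lie in this neighborhood. Apply Theorem~\ref{thm:log}.

(b) Suppose not. Along a subsequence there are time steps $\tau_n$ with
$\Lambda_n(\tau_n)\ge\Lambda$ and nodes $y_n$ that change phase. By (a),
$\tau_n\to\infty$. Hence $h\le\pi\Lambda^{-2}e^{-2\tau_n}\to0$. All nodes in
$B(y_n,|s(y_n)|)$ have the same phase, so Lemma~\ref{lem:exit} gives
$s(y_n)=O(\sqrt h)$. We may therefore assume $y_n\to x_*\in\partial\Omega$.

Let $s_n=s-s(y_n)$ if $y_n\in\Omega$, and $s_n=s(y_n)-s$ otherwise. The set
$V_n\cap\{s_n\ge0\}$ contains $y_n$ and is contained in the phase of $y_n$. Apply
Proposition~\ref{prop:step} to this set. The walk started at $y_n$ is in the
phase of $y_n$ at time $\tau_n$ with probability at least
\[
\tfrac12+\big(\Lambda-H_*+o(1)\big)\sqrt{h/(4\pi)}>\tfrac12 .
\]
So $y_n$ keeps its phase, a contradiction.

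(c) Suppose not. Along a subsequence, $S_n$ is pinned for time steps $\tau_n$
with $h\to0$ and $\Lambda_n(\tau_n)\le\Lambda$. Then
$e^{-\tau_n}\le\Lambda\sqrt{h/\pi}\to0$, so $\tau_n\to\infty$ and $\e^2=o(h)$.
Choose $x_*\in\partial\Omega$ and $\varsigma\in\{-1,1\}$ with
$H(x_*)=\varsigma H_*$.

By Lemma~\ref{lem:random} there is a node $i$ with $\dist(x_i,x_*)=o(\e)$. Then
$z_i=o(1)$, and $z$ is $C\e$-balanced at $i$. The density of $\mu$ is bounded
below near $0$. So for a large constant $C'$ the interval
$I=\{\xi:0<\varsigma(z_i+\xi)<C'\e\}$ has $\mu(I)>C\e$, and hence $\mu_i(I)>0$.
Thus $i$ has a neighbor $y_n$ with $0<\varsigma s(y_n)<C'\e^2=o(h)$.
Proposition~\ref{prop:step} with $s_n=s$ gives
\[
\varsigma\sqrt{4\pi h}\,\Big((e^{-\tau_n\Delta}\chi_{S_n})(y_n)-\tfrac12\Big)
\le h\big(\Lambda-H_*+o(1)\big)<0 .
\]
So $y_n$ changes phase, a contradiction.

Finally, $\Lambda_n(\tau)=\sqrt{2\pi}\,e^{-\tau}/(\sigma\e\sqrt\tau)$ is
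decreasing in $\tau$, and $\Lambda_n(\tau_n^*\pm\gamma)\to e^{\mp\gamma}H_*$. The
last statement now follows from (b) and (c).
\end{proof}

\section{Mean curvature flow with and without friction}\label{sec:flow}

For $\Lambda\ge0$ let $g_\Lambda(y):=\sgn(y)(|y|-\Lambda)_+$. The motion with
inward normal velocity $g_\Lambda(H)$ has the level set equation
\begin{equation}\label{eq:flow}\tag{MCF$_\Lambda$}
\partial_tu=F(x,\nabla u,\nabla^2u)
:=|\nabla u|\;g_\Lambda\Big(p^{-2}\dvg\Big(p^2\frac{\nabla u}{|\nabla u|}\Big)\Big).
\end{equation}
For $\Lambda=0$ this is the weighted mean curvature flow of \cite{LL}. Viscosity
solutions are defined in Appendix~\ref{sec:continuum}.

As in \cite{Evans,IPS}, we let the scheme act on all level sets of a function
$u\colon V_n\to\R$ at once:
\[
(Tu)_i:=\max\{a\in\R:\PP_i(u(X_\tau)\ge a)\ge\tfrac12\}.
\]
Then $\{Tu\ge a\}=\MBO_\tau(\{u\ge a\})$. Since $(Tu)_i$ is the largest median of
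$u(X_\tau)$, the operator $T$ is monotone, and
\begin{equation}\label{eq:T}
T(\Theta\circ u)=\Theta\circ Tu\quad\text{for nondecreasing }\Theta,
\qquad -Tu\le T(-u).
\end{equation}

\begin{theorem}\label{thm:flow}
Assume \eqref{eq:D}. Almost surely, the following holds for every $f\in C(M)$ and
every sequence $\tau=\tau_n$ with $h\to0$ and
$\Lambda_n(\tau_n)\to\Lambda\in[0,\infty)$. Equation \eqref{eq:flow} has a unique
viscosity solution $u$ with $u(0,\cdot)=f$, and for each $t_1<\infty$
\[
\max_{0\le k\le t_1/h}\ \max_{x\in V_n}\big|(T^kf)(x)-u(kh,x)\big|\to0 .
\]
Consequently, for every $\zeta>0$ and all large $n$, the MBO iterates of
$V_n\cap\{f\ge0\}$ satisfy
\[
V_n\cap\{u(kh,\cdot)\ge\zeta\}\subset\MBO_\tau^k(V_n\cap\{f\ge0\})
\subset\{u(kh,\cdot)\ge-\zeta\}\qquad(0\le k\le t_1/h).
\]
\end{theorem}

\begin{remark}
If $\tau\ge\log\frac1\e$, then $\Lambda_n(\tau)\le C\tau^{-1/2}\to0$. So the
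limit is weighted mean curvature flow throughout the range
$\log\frac1\e\le\tau\ll\e^{-2}$. The range $\e\ll h\ll1$ conjectured in \cite{LL}
is $\e^{-1}\ll\tau\ll\e^{-2}$. In the remaining case
$\Lambda_n(\tau_n)\to\infty$, every smooth set is eventually pinned, by
Theorem~\ref{thm:threshold}(b).
\end{remark}

The proof uses the method of Barles and Souganidis \cite{BS}, with a radial
barrier at critical points and at the initial time, as in \cite{IPS}. It needs
two consistency estimates. In both we assume the hypotheses of
Theorem~\ref{thm:flow}. These imply
$e^{-\tau}=\Lambda_n(\tau)\sqrt{h/\pi}\to0$, so that $\tau\to\infty$ and
$\e=o(\sqrt h)$.

\begin{lemma}\label{lem:consistent}
Let $\varphi\colon M\to\R$ be smooth near $x_*$, with $\nabla\varphi(x_*)\ne0$.
If $y_n\in V_n$ and $y_n\to x_*$, possibly along a subsequence, then
\[
\limsup_n h^{-1}(T\varphi-\varphi)(y_n)\le
F\big(x_*,\nabla\varphi(x_*),\nabla^2\varphi(x_*)\big).
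\]
\end{lemma}

\begin{proof}
Let $\ell$ be the value of $p^{-2}\dvg(p^2\nabla\varphi/|\nabla\varphi|)$ at
$x_*$. Fix $a>g_\Lambda(\ell)$ with $a\ne0$. Then
\begin{equation}\label{eq:inverse}
a+\Lambda\sgn a>\ell .
\end{equation}
For $a>0$ this follows from $g_\Lambda(\ell)\ge\ell-\Lambda$. For $a<0$ we have
$g_\Lambda(\ell)<0$, and hence $g_\Lambda(\ell)=\ell+\Lambda$.

Let $c_n=\varphi(y_n)+a|\nabla\varphi(x_*)|h$. Let $s_n$ be the signed distance
to $\{\varphi=c_n\}$, positive where $\varphi>c_n$. The level sets of $\varphi$
form a smooth family of hypersurfaces near $x_*$. So on a fixed ball around $x_*$
the functions $s_n$ are smooth and converge in $C^3$ to the signed distance to
$\{\varphi=\varphi(x_*)\}$. Thus $Ls_n(y_n)\to\ell$ and $s_n(y_n)=-ah+o(h)$. The
node $y_n$ belongs to $S_n=V_n\cap\{\varphi\ge c_n\}$ exactly when $a<0$. By
Proposition~\ref{prop:step} and \eqref{eq:inverse}, for large $n$
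\[
\sqrt{4\pi h}\,\Big((e^{-\tau\Delta}\chi_{S_n})(y_n)-\tfrac12\Big)
=h\big(-a+\ell-\Lambda\sgn a+o(1)\big)<0 .
\]
Hence $(T\varphi)(y_n)<c_n$. Now let $a\downarrow g_\Lambda(\ell)$.
\end{proof}

\begin{lemma}\label{lem:balls}
Let $R_0$ be a quarter of the injectivity radius of $M$. For $x_*\in M$ let
$\psi:=\min(\dist(\cdot,x_*),R_0)^2$. Then $T\psi\le\psi+Ch$ on $V_n$ for all
large $n$.
\end{lemma}

\begin{proof}
Fix a node $i$ and put $R=\dist(x_i,x_*)$. Since $T\psi\le R_0^2$, we may assume
$R<R_0$. It suffices to find $a>0$ with $(R+a)^2\le R^2+Ch$ and
\begin{equation}\label{eq:ball}
\PP_i\big(\dist(X_\tau,x_*)\ge R+a\big)<\tfrac12 .
\end{equation}
Let $A\ge1$ be a constant, to be chosen below.

Suppose that $R\ge A\sqrt h$. Take $a=Ah/R$, so that $(R+a)^2\le R^2+(2A+1)h$. On
$B(x_i,R/2)$ the function $s=\dist(\cdot,x_*)-R-a$ is smooth, with $|\nabla s|=1$
and $|\nabla^2s|\le C/R$. For large $n$ we have $2\e<R/4$. By
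Lemma~\ref{lem:distance}, $z=s/\e$ is $(C\e/R)$-balanced on
$U=V_n\cap B(x_i,R/4)$. Apply Theorem~\ref{thm:local} with $b=0$. By
\eqref{eq:crude} and Lemma~\ref{lem:exit},
\[
\Err\le C\sqrt h/R+Ch/R^2\le C_1\sqrt h/R .
\]
Since $a/\sqrt h=A\sqrt h/R\le1$, Lemma~\ref{lem:profile}(c) gives
$\Psi_\tau(a/\e)\ge c_1A\sqrt h/R$. The constants $c_1$ and $C_1$ do not depend
on $A$. As $z_i=-a/\e$, the probability in \eqref{eq:ball} is at most
$\frac12-(c_1A-C_1)\sqrt h/R$. We fix $A>C_1/c_1$.

If $R<A\sqrt h$, take $a=A'\sqrt h$. For a large constant $A'$,
Lemma~\ref{lem:exit} gives \eqref{eq:ball}, and
$(R+a)^2\le R^2+(2AA'+A'^2)h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Let $v^n_k$ denote either $T^kf$ or $-T^kf$, and let $v_0$ be $f$ or $-f$
accordingly. In both cases $|v_k^n|\le\|f\|_\infty$, and
$v^n_{k+1}\le Tv^n_k$ by \eqref{eq:T}. Define the bounded upper semicontinuous
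function
\[
\bar v(t,x):=\limsup_{n\to\infty,\ kh\to t,\ V_n\ni y\to x}v^n_k(y).
\]
We show that $\bar v(0,\cdot)\le v_0$ and that $\bar v$ is a subsolution.

Fix $x_*\in M$ and $\zeta>0$, and let $\psi$ be as in Lemma~\ref{lem:balls}. For
some $A>0$ we have $v_0\le v_0(x_*)+\zeta+A\psi$ on $M$. By
Lemma~\ref{lem:balls}, \eqref{eq:T}, and induction,
$v_k^n\le v_0(x_*)+\zeta+A\psi+ACkh$. Hence $\bar v(0,x_*)\le v_0(x_*)+\zeta$,
which proves the first claim.

Next let $\phi$ be smooth, and let $\bar v-\phi$ have a local maximum at
$(t_*,x_*)$ with $t_*>0$. We must consider two cases at this point:
(i) $\nabla\phi\ne0$, and (ii) $\nabla\phi=0$ and $\nabla^2\phi=0$. Fix $\zeta>0$.
Put $\varphi_0=\phi(t_*,\cdot)+\zeta\psi$ in case (i) and $\varphi_0=2\zeta\psi$
in case (ii). Let
\[
\gamma(t)=\partial_t\phi(t_*,x_*)(t-t_*)+A(t-t_*)^2,\qquad
\varphi=\varphi_0+A(\psi-\zeta')_+ .
\]
By Taylor's formula and Young's inequality, $\bar v-\varphi_0-\gamma$ has a
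strict local maximum at $(t_*,x_*)$ if $A$ is large. Choose $\zeta'>0$ small and
then increase $A$. Since $\bar v$ is bounded, $(t_*,x_*)$ becomes the strict
global maximum point of $\bar v-\varphi-\gamma$.

Along a subsequence, the function $(k,y)\mapsto v_k^n(y)-\varphi(y)-\gamma(kh)$
therefore has global maximum points $(k_n,y_n)$ with $(k_nh,y_n)\to(t_*,x_*)$.
Let $m_n$ be the maximal value. Then $v^n_{k_n-1}\le\varphi+\gamma(k_nh-h)+m_n$,
and applying $T$ gives
\[
\varphi(y_n)+\gamma(k_nh)+m_n=v^n_{k_n}(y_n)\le(T\varphi)(y_n)+\gamma(k_nh-h)+m_n .
\]
Hence
\[
\partial_t\phi(t_*,x_*)\le\limsup_nh^{-1}(T\varphi-\varphi)(y_n).
\]
In case (i), Lemma~\ref{lem:consistent} bounds the right side by
$F(x_*,\nabla\phi,\nabla^2\phi+2\zeta\,\mathrm{Id})$. In case (ii), $\varphi$ is
a nondecreasing function of $\psi$ with slope $2\zeta$ near $0$, so \eqref{eq:T}
and Lemma~\ref{lem:balls} give the bound $2C\zeta$. Letting $\zeta\to0$ shows
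that $\bar v$ is a subsolution.

Let $\overline u$ and $-\underline u$ be the functions $\bar v$ obtained from
$T^kf$ and from $-T^kf$. By construction $\underline u\le\overline u$. We have
shown that $\overline u$ is a subsolution, that $\underline u$ is a
supersolution, and that $\overline u(0,\cdot)\le f\le\underline u(0,\cdot)$.
Proposition~\ref{prop:comparison} gives $\overline u=\underline u=:u$. So $u$ is
a solution with initial value $f$, and it is unique by the same proposition.
Equality of the upper and lower limits implies uniform convergence on compact
sets. The last statement holds because
$\MBO^k_\tau(V_n\cap\{f\ge0\})=\{T^kf\ge0\}$.
\end{proof}

\section{Explicit examples}\label{sec:examples}

\subsection{Complete graph}\label{sec:complete}
Take the complete graph on $n\ge3$ nodes with unit weights, and let $S=\{1\}$.
Then $K=(n-1)^{1-r}$ and $\rho=n(n-1)^{-r}$. As computed in
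\cite[Section 6.1]{vGGOB},
$(e^{-\tau\Delta}\chi_S)_1=\frac1n+(1-\frac1n)e^{-\rho\tau}$. So node $1$ changes
phase when $\rho\tau>\log\frac{2(n-1)}{n-2}$. As $n\to\infty$, the right side
tends to $\log2$ and $K/\rho\to1$. The constant in Theorem~\ref{thm:log2} is thus
optimal, and it remains optimal if $K$ is replaced by $\rho$.

\subsection{Spherical caps}
Let $M$ be the unit sphere in $\R^3$ with the uniform density, let
$\eta=\pi^{-1}\chi_{[0,1]}$, and assume \eqref{eq:D}. Then $\sigma=\frac12$. A cap
$\Omega$ of radius $\vartheta<\frac\pi2$ has $H=\cot\vartheta$.

By Lemmas~\ref{lem:random} and~\ref{lem:distance},
$\|\kappa_{S_n}\|_\infty\to\frac12$. Also $\rho\ge1$ and
$\mathrm{vol}\,S_n\ge|S_n|d_-$. So in \eqref{eq:old} we have $\tau_\kappa\to1$ and
$\tau_\rho\to0$, whatever the radius. By Theorem~\ref{thm:threshold}, the true
threshold is
\[
\log\frac1\e-\frac12\log\log\frac1\e+\log\big(\sqrt{8\pi}\,\tan\vartheta\big)+o(1).
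\]
The cap satisfies the hypotheses of Theorem~\ref{thm:log} with $\alpha=C\e$.
Hence the bound in that theorem can in general be improved by at most an additive
constant.

\section{Discussion and open questions}\label{sec:questions}

On the square lattice, pinning sets in at $h\sim\e$, when the displacement in one
step falls below the mesh size \cite{MY}. Under \eqref{eq:D} the nodes resolve
much smaller displacements. The obstruction is then the mass $e^{-\tau}$ that
does not leave its node, and it acts on the interface as dry friction. For
sparser graphs the sampling error $\delta$ competes with curvature, and we have
proved only Theorem~\ref{thm:threshold}(a).

\begin{question}[Sparser graphs]
Suppose that $\e\ll\delta\ll1$. Does the first node change phase at
$\tau=(1+o(1))\log\frac1\delta$? For which time steps does the scheme converge to
mean curvature flow?
\end{question}

For $r<1$ and nonconstant $p$, the jump rate, and with it the mass that stays at
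a node, varies over $M$.

\begin{question}[Other Laplacians]
For $r<1$, are there time steps for which the limit interface is frozen where $p$
is below some level and moves by curvature where $p$ is above it?
\end{question}

We have not addressed the pinning theorem for the graph Allen--Cahn equation,
\cite[Theorem 5.3]{vGGOB}.

\begin{question}[Allen--Cahn]
What is the sharp pinning threshold for the Allen--Cahn equation on random
geometric graphs? Does a law such as \eqref{eq:flow} appear at that threshold?
\end{question}

\appendix
\section{The continuum equation}\label{sec:continuum}

For $0\ne q\in T_xM$ and a symmetric form $X$ on $T_xM$, the operator in
\eqref{eq:flow} is
\[
F(x,q,X)=|q|\,g_\Lambda\big(N(x,q,X)/|q|\big),\qquad
N(x,q,X):=\operatorname{tr}X-\frac{X(q,q)}{|q|^2}+2\nabla\log p(x)\cdot q .
\]
We use the form of the definition of viscosity solutions due to Barles and
Georgelin \cite{BG}.

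\begin{definition}
A bounded upper semicontinuous function $u$ on $[0,\infty)\times M$ is a
\emph{subsolution} of \eqref{eq:flow} if the following holds at every local
maximum point $(t,x)$ of $u-\phi$ with $t>0$ and $\phi$ smooth:
\[
\partial_t\phi\le F(x,\nabla\phi,\nabla^2\phi)\ \text{ if }\nabla\phi\ne0,\qquad
\partial_t\phi\le0\ \text{ if }\nabla\phi=0\text{ and }\nabla^2\phi=0 .
\]
A function $v$ is a \emph{supersolution} if $-v$ is a subsolution. A
\emph{solution} is a function that is both.
\end{definition}

For mean curvature flow on a manifold, the comparison principle is due to Ilmanen
\cite{Ilmanen}. The argument extends to \eqref{eq:flow} because $g_\Lambda$ is
odd, nondecreasing, and $1$-Lipschitz. We include it for completeness. It uses
the theorem on sums \cite[Theorem 3.2]{CIL} in the following form. Let $u_1,u_2$
be upper semicontinuous on open subsets of Euclidean space, let $\Theta$ be
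$C^2$, and let $u_1(w_1)+u_2(w_2)-\Theta(w_1,w_2)$ have a local maximum at
$\hat w$. Then for each $\zeta>0$ there are symmetric matrices $X_1,X_2$ such that
$(D_{w_l}\Theta(\hat w),X_l)$ lies in the closed second order superjet of $u_l$
at $\hat w_l$, and
$\operatorname{diag}(X_1,X_2)\le D^2\Theta(\hat w)+\zeta\,\mathrm{Id}$.

\begin{prop}\label{prop:comparison}
If $u$ is a subsolution, $v$ is a supersolution, and
$u(0,\cdot)\le v(0,\cdot)$, then $u\le v$.
\end{prop}

\begin{proof}
Otherwise $\sup(u-v-\gamma t)>0$ for some $\gamma>0$. For $\zeta>0$ let
$(t,x,t',y)$ maximize $u(t,x)-v(t',y)-\Theta$, where
\[
\Theta=\gamma t+\zeta^{-1}\big(\dist(x,y)^4+(t-t')^2\big).
\]
Write $R=\dist(x,y)$ at the maximum point. By the usual penalization argument
\cite[Lemma 3.1]{CIL}, $\zeta^{-1}(R^4+(t-t')^2)\to0$ as $\zeta\to0$, and the
limit points of $(t,x)$ maximize $u-v-\gamma t$. So for small $\zeta$ we have
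$t,t'>0$, and $\Theta$ is smooth near the maximum point.

If $x=y$, the first and second spatial derivatives of $\Theta$ vanish. The
subsolution conditions for $u$ and $-v$ give $\partial_t\Theta\le0$ and
$\partial_{t'}\Theta\le0$. This is impossible, since
$\partial_t\Theta+\partial_{t'}\Theta=\gamma$.

Hence $x\ne y$. Let $\Pi$ be parallel transport along the minimizing geodesic
from $x$ to $y$, and let $q=\nabla_x\Theta$. Then $|q|=4R^3/\zeta\neq0$ and
$\nabla_y\Theta=-\Pi q$. Apply the theorem on sums to $u$ and $-v$ in normal
coordinates centered at $x$ and $y$. Let $X,Y$ be the spatial blocks of
$X_1,X_2$. Since $F$ is continuous for $q\ne0$, the subsolution inequalities
extend to these closed jets. Adding them and using the properties of $g_\Lambda$
gives
\[
\gamma\le F(x,q,X)+F(y,-\Pi q,Y)\le\big(N(x,q,X)+N(y,-\Pi q,Y)\big)_+ .
\]
Let $e\perp q$ be a unit vector. Vary the geodesic from $x$ to $y$ by
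exponentiating the parallel field with initial value $e$. The first variation of
length is zero, and the second is at most $CR$, because the curvature of $M$ is
bounded. So the Hessian of $\dist^4$ in the direction $(e,\Pi e)$ is at most
$CR^4$, and
\[
X(e,e)+Y(\Pi e,\Pi e)\le CR^4/\zeta+2\zeta .
\]
Sum this over an orthonormal basis of $q^\perp$. The two terms containing
$\nabla\log p$ add up to at most $CR|q|\le CR^4/\zeta$. We obtain
$\gamma\le C(R^4/\zeta+\zeta)$, which is false for small $\zeta$.
\end{proof}

\end{document}
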